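\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{\sc Theorem}
\newtheorem{proposition}{\sc Proposition}
\newtheorem*{corollary}{\sc Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{\sc Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ct}{\mathcal{C}}
\newcommand{\Ht}{\mathcal{H}}
\newcommand{\Lt}{\mathcal{L}}
\newcommand{\At}{\mathcal{A}}
\newcommand{\Rt}{\mathcal{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\pr}{pr}

\title[A versal deformation theorem for Lagrangian singularities]
{A versal deformation theorem for Lagrangian singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a convergent semi-universal Lagrangian deformation for every pyramidal, and for every normal, germ of Lagrangian variety. The germ need not be a complete intersection, and we show that the base can be singular. A Cohen--Macaulay Lagrangian variety has versal deformations at all its points exactly when it is pyramidal in codimension one. We deduce that Garay's finiteness conjecture is true in dimension at most two and false in every higher dimension.
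\end{abstract}
\maketitle

\section*{Introduction}
In semi-classical analysis, the first approximation to an integrable system of equations is its characteristic variety, a Lagrangian variety which is usually singular. A normal form for the perturbations of the system begins with a normal form for the deformations of this variety. One therefore looks for a single holomorphic family from which all Lagrangian deformations of a given germ arise by symplectic changes of coordinates. For ordinary deformations of isolated singularities, such a family is provided by Grauert's theorem (\cite{Grauert}). The symplectic problem has an additional difficulty: both the Lagrangian condition and the condition on the coordinate changes are differential equations.

After work of Pham, Colin de Verdi\`ere solved the problem for quasi-homogeneous plane curves (\cite{Colin}). Sevenheck and van Straten described the first order deformations in all dimensions. They found a geometric condition, now called pyramidality, under which these form a finite dimensional space, so that a \emph{formal} semi-universal deformation exists (\cite{SvS}, \cite{SvS2}, \cite{Sev}). Garay proved the analytic theorem for all reduced plane curves. In higher dimension he obtained a rigidity theorem for pyramidal complete intersections, starting from a given infinitesimally versal family over a smooth base (\cite{Garay}). He left the general versal deformation theorem as a conjecture. He also conjectured that a complete intersection with finite dimensional spaces of first order deformations must be pyramidal.

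We prove the versal deformation theorem, in all dimensions and over arbitrary bases, and we settle the second conjecture.

The first section recalls the deformation theory of Lagrangian germs and introduces the non-pyramidal locus.

The second section states the versal deformation theorem and a criterion showing that, for Cohen--Macaulay varieties and for all surfaces, its hypothesis is necessary. It also contains two examples. One is a complete intersection of dimension three which disproves the second conjecture. The other is an isolated Lagrangian singularity with obstructed deformations; the existence of obstructions was suspected in \cite{SvS}, and we know of no earlier example for a germ.

In the third section we prove the versal deformation theorem by Kuranishi's method (\cite{Kuranishi}). Flat families are parametrised on a privileged polydisc, as in the work of Douady and Hauser (\cite{Douady}, \cite{Hauser}).

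The fourth section proves the linear estimate on which this depends. On a well chosen polydisc, the linearised Lagrangian condition can be inverted with a gain of one derivative, which is exactly what the Poisson bracket loses. The principle that a non-characteristic boundary yields an elliptic Toeplitz complex comes from index theory (\cite{BM}, \cite{SS}), and the use of depth is suggested by \cite{SvS2}.

The fifth section proves the criterion. The appendix gives the form of the division theorem that we need.

\section{Lagrangian deformations}

\subsection{Deformations and their equivalence}
Put $N=2n$ and $\OO=\C\{x_1,\dots,x_N\}$. We give $\C^N$ its standard symplectic form $\omega$ and write $X_h=\{h,\cdot\}$ for the Hamiltonian field of $h$. A \emph{Lagrangian germ} $(L,0)\subset(\C^N,0)$ is a reduced germ of pure dimension $n$ whose ideal $I$ satisfies $\{I,I\}\subset I$. Its local ring is $\OO_L=\OO/I$.

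\begin{definition}
Let $(T,0)$ be any germ of complex space. A \emph{Lagrangian deformation} of $L$ over $T$ is an ideal of $\OO_{T\times\C^N,0}$ which restricts to $I$ over $0\in T$, has $\OO_T$-flat quotient, and is closed under the $\OO_T$-linear Poisson bracket. Two deformations are \emph{equivalent} if they correspond under a bracket-preserving automorphism of $(T\times\C^N,0)$ over $T$ which is the identity over $0\in T$.

A deformation is \emph{induced} from $\Lt$ if it is equivalent to a pull-back of $\Lt$. We call $\Lt$ \emph{versal} if every Lagrangian deformation of $L$ is induced from it.
\end{definition}

The bases may be singular or non-reduced, whereas \cite{Garay} allows only smooth ones. By the local flatness criterion and Krull's intersection theorem, flatness and membership of an ideal can be tested over the Artinian quotients of $\OO_T$. We use this without further comment.

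\subsection{The Lagrange complex and the Kodaira--Spencer map}
The Lagrange complex of \cite{SvS} has terms $\Ct^k_L=\mathcal{H}om(\bigwedge^kI/I^2,\OO_L)$. We only need the stalk $H^1_L$ at the origin of its first cohomology sheaf $\Ht^1(\Ct^\cdot_L)$.

Choose generators $f=(f_1,\dots,f_m)$ of $I$ and generators $\sum_iR_{ik}f_i=0$, $k=1,\dots,l$, of their relations. Write $\{f_i,f_j\}=\sum_kc_{ij}^kf_k$. Then $H^1_L$ is the middle cohomology of the complex
\begin{equation}\label{E:complex}
\OO_L\xrightarrow{\ \delta\ }\OO_L^m\xrightarrow{\ D=(D',D'')\ }\OO_L^l\oplus\OO_L^{m^2},
\end{equation}
where
\begin{gather*}
(\delta h)_i=\{f_i,h\},\qquad (D'\phi)_k=\sum_iR_{ik}\phi_i,\\
(D''\phi)_{ij}=\{f_i,\phi_j\}-\{f_j,\phi_i\}-\sum_kc_{ij}^k\phi_k.
\end{gather*}
The kernel of $\delta$ is $\C$, because the $X_{f_i}$ span the tangent space of $L$ at its smooth points.

The ideal $(f+t\phi)$ is a Lagrangian deformation over $\C[t]/t^2$ if and only if $D\phi=0$, and $H^1_L$ is the space of equivalence classes of these deformations (\cite{SvS}). A deformation over $T$ thus has a \emph{Kodaira--Spencer map} $T_0T\to H^1_L$, which is surjective if the deformation is versal. A versal deformation for which it is bijective is called \emph{semi-universal}.

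\subsection{The non-pyramidal locus}
Let $L_k$ be the set of points of $L$ where the fields $X_{f_i}$ span a space of dimension $k$. The sets $L_{\le k}=L_0\cup\dots\cup L_k$ are analytic, and $L_{\le n-1}$ is the singular locus.

\begin{proposition}[\cite{SvS}]\label{P:product}
At a point $x\in L_k$, the germ $(L,x)$ is symplectomorphic to a product $(L',0)\times(\C^k,0)$, where $L'\subset\C^{2n-2k}$ is Lagrangian and $0\in L'_0$. The set $L_k$ corresponds to $L'_0\times\C^k$, and $\Ht^1(\Ct_L^\cdot)_x\cong H^1_{L'}$.
\end{proposition}

\begin{definition}
The \emph{non-pyramidal locus} $Y\subset L$ is the union, over all $k$, of the irreducible components of $L_{\le k}$ of dimension greater than $k$. We say that $L$ is \emph{pyramidal} if $Y$ is empty, and \emph{pyramidal in codimension one} if $Y$ has no component of dimension $n-1$.
\end{definition}

The first notion is that of \cite{Garay} and is condition P of \cite{SvS}. The set $Y$ lies in the singular locus and has no isolated points, so the two notions agree when $n\le2$. By Proposition \ref{P:product}, each $L_k\setminus Y$ is a manifold whose tangent spaces are spanned by the $X_{f_i}$.

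\section{The versal deformation theorem}

\subsection{Garay's rigidity theorem}
The closest earlier result is the following.

\begin{theorem}[\cite{Garay}]\label{T:Garay}
Let $\Lt$ be a Lagrangian deformation of a pyramidal complete intersection germ over a smooth base $T$, with surjective Kodaira--Spencer map. Then every extension of $\Lt$ to a smooth base $T\times T'$ is induced from $\Lt$. If $n=1$, every deformation over a smooth base is induced from $\Lt$.
\end{theorem}

The passage from the first statement to the second uses the sum of two deformations, which is in general not Lagrangian when $n>1$. In that case the theorem does not assert that a family $\Lt$ exists either.

\subsection{The versal deformation theorem}

\begin{theorem}\label{T:main}
Let $(L,0)$ be a Lagrangian germ. Assume that
\begin{itemize}
\item[$(*)$] the non-pyramidal locus is empty, or its ideal in $\OO_L$ contains a regular sequence of length two.
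\end{itemize}
Then $H^1_L$ is finite dimensional, and $L$ has a semi-universal Lagrangian deformation whose base is a germ of analytic subspace $S\subset H^1_L$.
\end{theorem}

Condition $(*)$ holds for all pyramidal germs, in particular for all isolated singularities. It also holds if $L$ satisfies Serre's condition $S_2$ and is pyramidal in codimension one, in particular for all normal germs.

\begin{corollary}
Assume $(*)$. A Lagrangian deformation over a smooth base with surjective Kodaira--Spencer map is versal.
\end{corollary}
\begin{proof}
It is induced by a map $T\to S\subset H^1_L$ which is a submersion onto $H^1_L$. Hence $S$ is the germ of $H^1_L$ and the map has a section, along which the given deformation pulls back to the semi-universal one.
\end{proof}

This contains Theorem \ref{T:Garay}.

\subsection{The finiteness criterion}
Garay conjectured that a Lagrangian complete intersection for which $\Ht^1(\Ct_L^\cdot)$ is finite, that is, has finite dimensional stalks, is pyramidal (\cite{Garay}). The exact condition turns out to be weaker.

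\begin{theorem}\label{T:criterion}
Let $L$ be a Lagrangian variety satisfying $S_2$, for instance a Cohen--Macaulay one. The following are equivalent:
\begin{enumerate}
\item the germ of $L$ at every point has a versal Lagrangian deformation,
\item all stalks of $\Ht^1(\Ct_L^\cdot)$ are finite dimensional,
\item $L$ is pyramidal in codimension one.
\end{enumerate}
Moreover, an arbitrary Lagrangian germ $(L,0)$ of dimension $n\le2$ has a versal deformation if and only if $\dim H^1_L<\infty$, and this holds if and only if it is pyramidal.
\end{theorem}

The proof is in Section \ref{S:criterion}. For $n\ge3$, we do not decide whether the finiteness of the single stalk $H^1_L$ is enough to produce a versal deformation.

\begin{theorem}\label{T:counter}
Garay's conjecture is true for $n\le2$. For every $n\ge3$ there is a Lagrangian complete intersection of dimension $n$ which is not pyramidal, although all stalks of $\Ht^1(\Ct_L^\cdot)$ are finite dimensional.
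\end{theorem}
\begin{proof}
The first statement is part of Theorem \ref{T:criterion}. The example is a singular fibre of one of the integrable systems which Vanhaecke attaches to plane curves (\cite{Vanhaecke}), here the curve $y^3=z^6$.

View $\C^6$ as the space of pairs of polynomials
$$P=(z-z_1)(z-z_2)(z-z_3),\qquad Q=p_1+p_2z+p_3z^2,$$
with Darboux coordinates $p_k$ and $q_k=\frac1k\sum_iz_i^k$. Then $\sum p_k\,dq_k=\sum Q(z_i)\,dz_i$. Let $L$ be the subspace defined by the three coefficients of the remainder of $Q^3-z^6$ modulo $P$.

At a point of $L$, write $Q^3-z^6=GP$. The differential of the remainder is $(\dot P,\dot Q)\mapsto3Q^2\dot Q-G\dot P \bmod P$, and its cokernel is
\begin{equation}\label{E:coker}
\C[z]/(P,Q^2,G).
\end{equation}
The only possible common root of $P$ and $Q$ is $0$. Hence, where $P(0)\neq0$, the space $L$ is smooth and \'etale over the space of the $P$'s. It is Lagrangian there, since for distinct roots we have $Q(z_i)=\zeta_iz_i^2$ with $\zeta_i^3=1$.

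If $0$ is a root of $P$ of multiplicity $j\ge1$, then $P$ depends on $3-j$ parameters and, $P$ being fixed, $Q$ depends on $j-1$. So $L\cap\{P(0)=0\}$ has dimension $2$. Thus $L$ is a generically reduced complete intersection of dimension $3$. It is therefore reduced and Lagrangian.

At a point of $L_{\le1}$, the space \eqref{E:coker} has dimension at least $2$, so $z^2$ divides $P$ and $G$. Then $z^4$ divides $Q^3$, and
$$P=z^2(z-c),\qquad Q=\lambda z^2,\qquad c(\lambda^3-1)=0.$$
Hence $\dim L_{\le1}\le1$. By \eqref{E:coker} again, $L_0$ is the whole line $c=0$. Since $\dim L_{\le2}\le2$, the locus $Y$ is this line. It is non-empty and of codimension two, so Theorem \ref{T:criterion} gives the result for $n=3$. For larger $n$, take $L\times\C^{n-3}$.
\end{proof}

\emph{Example.} Take instead $\deg P=2$, $\deg Q\le1$ and the polynomial $Q^4-z^4$. The same computation gives a Lagrangian complete intersection surface for which $L_0$ contains the line $\{(z^2,\lambda z)\}$. It has no versal deformation. (No non-pyramidal Lagrangian complete intersection was known in \cite{Garay2}.)

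\subsection{An obstructed singularity}
Singular bases cannot be avoided in Theorem \ref{T:main}.

\begin{theorem}\label{T:obstructed}
Let $u=(x^4+y^4)/4$ and $v=x^2y^2/2$. The union $L\subset T^*\C^2$ of the graphs of $0$, $du$ and $d(3u+v)$ has an isolated singularity, and the base of its semi-universal Lagrangian deformation is singular.
\end{theorem}
\begin{proof}
The functions $u$, $3u+v$ and $2u+v$ have no critical point other than the origin, so the three graphs meet only there.

Let $A$ be an Artinian local algebra and $R=A\otimes\C\{x,y\}$. Let $F_0,F_1,F_2\in R$ be deformations of $0,u,3u+v$. Restriction to the graphs of the $dF_i$ defines a map $r:A\otimes\OO\to R^3$. Denote by $\mathfrak a,\mathfrak b,\mathfrak c\subset R$ the Jacobian ideals of $F_1-F_0$, $F_2-F_0$, $F_2-F_1$. Each is generated by a regular sequence and has $A$-flat quotient.

\smallskip
Assertion. \emph{The Lagrangian deformations of $L$ over $A$ are the ideals $\ker r$ for which $R/(\mathfrak a+\mathfrak b)$ is $A$-flat. The forms $dF_i$ are determined by the deformation.}
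\smallskip

Away from the origin, a Lagrangian deformation consists of the graphs of three closed one-forms. By Hartogs' theorem these extend to forms $dF_i$. The induced map from the local ring of the deformation to $R^3$ is injective modulo $\m_A$, hence injective with flat cokernel. Conversely, if the cokernel of $r$ is flat, then the image of $r$ is flat and reduces to $\OO_L$. The ideal $\ker r$ is closed under the bracket, being an intersection of such ideals.

It remains to decide when the cokernel of $r$ is flat. We may assume $F_0=0$. The equations of the graphs of $dF_1$ and $dF_2$ together form a regular sequence, so the intersection of their ideals equals the product. This gives an exact sequence
$$0\to R/\mathfrak{ab}\to\operatorname{coker}r\to R/\mathfrak c\to0.$$
Thus $\operatorname{coker}r$ is flat if and only if $R/\mathfrak{ab}$ is flat, or again if and only if $\mathfrak a/\mathfrak{ab}$ is flat.

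Put $C=R/\mathfrak b$. The module $\mathfrak a/\mathfrak{ab}$ is the cokernel of the map $C\to C^2$ given by $(-\partial_yF_1,\partial_xF_1)$. As $C$ is a finite flat complete intersection over $A$, we have $\operatorname{Hom}_A(C,A)\cong C$. The transposed map therefore has cokernel $R/(\mathfrak a+\mathfrak b)$. A matrix over $A$ has free cokernel if and only if its transpose does. The assertion follows.

Now take $F_1-F_0=\tilde u$ and $F_2-F_0=3\tilde u+\tilde v$, where
$$\tilde u=u+txy^2+t^2u',\qquad \tilde v=v+ty^3/3+t^2v',\qquad u',v'\in\C\{x,y\}.$$
The ideal $\mathfrak a+\mathfrak b=(\tilde u_x,\tilde v_y,\tilde v_x,\tilde u_y)$ deforms $(x,y)^3$. Modulo $t^3$ we have
\begin{align*}
y\tilde u_x-x\tilde v_y-t(\tilde u_y-\tilde v_x)&=t^2\,(yu'_x-xv'_y-2xy),\\
y\tilde v_y-x\tilde v_x-t\tilde u_y&=t^2\,(yv'_y-xv'_x-2xy),\\
y\tilde v_x-x\tilde u_y+2t\tilde v_y&=t^2\,(yv'_x-xu'_y+2y^2).
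\end{align*}
So the three generating relations of $(x,y)^3$ lift modulo $t^2$, and we obtain a first order Lagrangian deformation of $L$.

An extension to $\C[t]/t^3$ would give $u',v'$ for which the three expressions in parentheses on the right lie in $(x,y)^3$. The coefficient of $x^2$ in the first is $-v'_{xy}(0)$, while that of $y^2$ in the third is $v'_{xy}(0)+2$. Hence no extension exists. If $S$ were smooth, every first order deformation would extend.
\end{proof}

\section{Proof of the versal deformation theorem}\label{S:proof}

\subsection{Formulation in Hilbert spaces}
Given positive integers $w_1,\dots,w_N$, let $K_\e$ be the polydisc $|x_i|\le\e^{w_i}$. Let $H^r_\e$ be the Hilbert space of series $g=\sum g_\alpha x^\alpha$ with
$$\|g\|^2=\sum_\alpha|g_\alpha|^2\,\e^{2w\cdot\alpha}(1+|\alpha|)^{2r}<\infty.$$
We fix $s=N+1$ and use $r\in\{s-1,s,s+1\}$. These spaces are Banach algebras (see the appendix). They contain the functions holomorphic near $K_\e$, and their elements are holomorphic in the interior of $K_\e$. The derivatives $H^{r+1}_\e\to H^r_\e$ are bounded and the inclusions $H^{r+1}_\e\subset H^r_\e$ are compact.

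The weights are obtained by applying the division theorem (Theorem \ref{T:division}) to $I$ and to two further ideals specified in \S\ref{SS:nonchar}. That theorem gives generators $f_1,\dots,f_m$ of $I$, a decomposition $\OO=I\oplus\Delta$ with projection $\Pi:\OO\to\Delta$, and operators $\gamma_0,\dots,\gamma_m$. We identify $\OO_L$ with $\Delta$ and put $\Delta^r_\e=\Delta\cap H^r_\e$. For small $\e$, the complex \eqref{E:complex} restricts to a complex of Hilbert spaces
$$E^0_\e\xrightarrow{\ \delta\ }E^1_\e\xrightarrow{\ D\ }E^2_\e,$$
$$E^0_\e=\{h\in\Delta^{s+1}_\e:h(0)=0\},\quad E^1_\e=(\Delta^s_\e)^m,\quad E^2_\e=(\Delta^s_\e)^l\oplus(\Delta^{s-1}_\e)^{m^2}.$$
The following theorem is proved in Section \ref{S:Fredholm}. It is the only place where $(*)$ is used.

\begin{theorem}\label{T:Fredholm}
Assume $(*)$. There is an $\e_0>0$ such that, for $0<\e<\e_0$:
\begin{enumerate}
\item $\delta$ is injective on $E^0_\e$, the ranges $\delta E^0_\e$ and $DE^1_\e$ are closed, and $H^1(E^\cdot_\e)$ is finite dimensional,
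\item $E^1_\e\cap\delta\OO_L=\delta E^0_\e$,
\item if $\psi\in\OO_L^m$ and $D\psi\in E^2_\e$, then $\psi\in E^1_\e+\delta\OO_L$.
\end{enumerate}
In particular, the map $H^1(E^\cdot_\e)\to H^1_L$ is an isomorphism.
\end{theorem}

In the rest of this section all radii are smaller than $\e_0$.

\subsection{The equations of a Lagrangian deformation}
For small $\phi\in(H^s_\e)^m$, put $F=f+\phi$. The operator $U_\phi=\gamma_0+\sum F_i\gamma_i$ is invertible on $H^s_\e$ and on $H^{s-1}_\e$, and its inverse is holomorphic in $\phi$. With $\Pi_\phi=\gamma_0U_\phi^{-1}$, we have $\Pi_0=\Pi$ and
\begin{equation}\label{E:division}
g=\Pi_\phi g+\sum_iF_i\,\gamma_iU_\phi^{-1}g,\qquad \Pi_\phi g=g\quad\text{if } g\in\Delta.
\end{equation}
Define holomorphic maps, with values in $E^1_\e$ and $E^2_\e$, by
$$\nu(\phi)=\Pi_\phi\phi,\qquad
\Phi(\phi)=\Big(\Pi_\phi\sum_iR_{ik}F_i\ ,\ \Pi_\phi\big(\{F_i,F_j\}-\sum_kc^k_{ij}F_k\big)\Big).$$
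The arguments of $\Pi_\phi$ vanish at $\phi=0$. Hence the derivatives of $\nu$ and $\Phi$ at $0$ are $\Pi$ and $D\Pi$.

By \eqref{E:division}, $f+\nu(\phi)$ is the product of $F$ by a matrix which is the identity at $\phi=0$. So in any family, $f+\phi$ and $f+\nu(\phi)$ generate the same ideal.

These constructions are compatible with decreasing $\e$. They therefore make sense for every $\phi\in\m_A\otimes\OO^m$, where $A$ is an Artinian local algebra.

\begin{proposition}\label{P:equations}
For $\phi\in\m_A\otimes\OO^m$, the ideal $(F)$ is a Lagrangian deformation over $A$ if and only if $\Phi(\phi)=0$.
\end{proposition}
\begin{proof}
By \eqref{E:division}, the map $A\otimes\Delta\to(A\otimes\OO)/(F)$ is surjective, and it is bijective modulo $\m_A$. If the target is flat, the map is bijective, and so $(F)=\ker\Pi_\phi$. In this case the first component of $\Phi(\phi)$ vanishes, and the second vanishes if and only if all $\{F_i,F_j\}$ lie in $(F)$.

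Conversely, suppose that the first component vanishes. Then \eqref{E:division} expresses $\sum_iR_{ik}F_i=\sum_iR_{ik}\phi_i$ as a combination of the $F_i$ with coefficients in $\m_A\otimes\OO$. Thus every relation between the $f_i$ lifts, and the quotient is flat.
\end{proof}

\subsection{The Kuranishi family}
Let $W\subset E^1_\e$ be the orthogonal complement of $\delta E^0_\e$, and let $V=W\cap\ker D$. By Theorem \ref{T:Fredholm}, $V$ is finite dimensional and $V\cong H^1_L$. Write $\pr$ for orthogonal projections. The map
$$W\to V\oplus DE^1_\e,\qquad \phi\mapsto\big(\pr_V\phi,\ \pr_{DE^1_\e}\Phi(\phi)\big)$$
has invertible derivative at $0$. Let $\kappa:(V,0)\to(W,0)$ be the restriction of its local inverse to $V\oplus0$, so that $\kappa(v)=v+O(v^2)$.

The Taylor coefficients in $x$ of $\Phi(\kappa(v))$ are holomorphic functions of $v$ which vanish to second order. Let $S_\e\subset(V,0)$ be the subspace which they define. By Proposition \ref{P:equations}, the ideal
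$$\Lt_\e=(f+\kappa(v))$$
is a Lagrangian deformation over $S_\e$. Its Kodaira--Spencer map is the isomorphism $V\to H^1_L$.

\begin{proposition}\label{P:induce}
Let $(G_1,\dots,G_m)$ be a Lagrangian deformation over $T\subset(\C^d,0)$. Assume that the $G_i(t,x)$ are holomorphic near $\{0\}\times K_\e$ and that $G(0,\cdot)=f$. Then this deformation is induced from $\Lt_\e$.
\end{proposition}
\begin{proof}
We first parametrise symplectic maps by Hamiltonians, in the manner of \cite{EM}. Regard $\eta\in(H^s_\e)^N$ both as a map and as a vector field. Then
$$(\mathrm{id}+\eta)^*\omega=\omega+d\,\iota_\eta\omega+\eta^*\omega.$$
The form $\eta^*\omega$ is closed, is quadratic in $\eta$, and has coefficients in $H^{s-1}_\e$. The Poincar\'e homotopy
$$\mathcal P(x^\alpha dx_i\wedge dx_j)=\frac{x^\alpha(x_i\,dx_j-x_j\,dx_i)}{|\alpha|+2}$$
is bounded from $H^{s-1}_\e$ to $H^s_\e$, and $d\mathcal P$ is the identity on closed forms. By the implicit function theorem, the equation
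$$\iota_\eta\omega+\mathcal P(\eta^*\omega)=-\iota_{X_h}\omega$$
has a solution $\eta(h)=-X_h+O(h^2)$, holomorphic in small $h\in E^0_\e$. Applying $d$ shows that $\mathrm{id}+\eta(h)$ is symplectic.

Since $G$ is holomorphic on a polydisc larger than $K_\e$, the series
$$G(t,x+\eta)=\sum_\beta\partial_x^\beta G(t,x)\,\eta^\beta/\beta!$$
converges in the Banach algebra $H^s_\e$ for small $(t,\eta)$, and its sum is holomorphic in $(t,\eta)$. So
$$\Psi(t,h)=\nu\big(G(t,x+\eta(h))-f\big)$$
is a holomorphic map germ $(\C^d\times E^0_\e,0)\to(E^1_\e,0)$. Its derivative in $h$ at the origin is $\delta$, an isomorphism of $E^0_\e$ onto $W^\perp$. There is therefore a holomorphic $h(t)$, with $h(0)=0$, such that $\phi(t)=\Psi(t,h(t))$ lies in $W$.

The automorphism $(t,x)\mapsto(t,x+\eta(h(t)))$ is an equivalence between the given deformation and $(f+\phi(t))$. Over every Artinian quotient of $\OO_T$ we then have $\Phi(\phi)=0$, by Proposition \ref{P:equations}, and consequently $\phi=\kappa(\pr_V\phi)$. Thus $\pr_V\phi$ maps $T$ into $S_\e$ and pulls $\Lt_\e$ back to $(f+\phi)$.
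\end{proof}

\subsection{Independence of the polydisc}
Every deformation satisfies the hypothesis of Proposition \ref{P:induce} for small $\e$. It remains to show that $\Lt_\e$ does not depend on $\e$.

\begin{proposition}\label{P:Artin}
Every Lagrangian deformation over an Artinian local algebra $A$ is induced from $\Lt_\e$, for every $\e<\e_0$.
\end{proposition}
\begin{proof}
Fix $\e_1\in(\e,\e_0)$. We show that a product of automorphisms $\exp X_h$, with $h\in\m_A\otimes\OO$, brings the deformation to the form $(f+\phi)$ with $\phi\in\m_A\otimes E^1_{\e_1}$. Proposition \ref{P:induce} then applies.

We argue by induction on $\dim A$. Choose $\tau\neq0$ in $\m_A$ with $\tau\m_A=0$. The automorphisms in question lift from $A/\tau$ to $A$. We may therefore assume that the deformation is generated by $f+\phi+\tau\psi$, with $\phi\in\m_A\otimes E^1_{\e_1}$ and $\psi\in\OO^m$. Since $\nu(\phi+\tau\psi)=\phi+\tau\Pi\psi$, we may also take $\psi\in\Delta^m$. Then
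$$0=\Phi(\phi+\tau\psi)=\Phi(\phi)+\tau D\psi,$$
so $D\psi\in E^2_{\e_1}$. By Theorem \ref{T:Fredholm}(3), $\psi=\psi_1+\delta h$ with $\psi_1\in E^1_{\e_1}$ and $h\in\Delta$. Applying $\exp(\tau X_h)$ and then $\nu$ gives the generators $f+\phi+\tau\psi_1$.
\end{proof}

Let $\e'<\e$. By Proposition \ref{P:induce}, $\Lt_\e$ is induced from $\Lt_{\e'}$ by a map $j:S_\e\to S_{\e'}$. Both Kodaira--Spencer maps are bijective, so $j$ is bijective on tangent spaces and $j^*:\OO_{S_{\e'}}\to\OO_{S_\e}$ is surjective.

For each $k\ge2$, apply Proposition \ref{P:Artin} to the restriction of $\Lt_{\e'}$ to $\OO_{S_{\e'}}/\m^k$. This gives a map $\OO_{S_\e}/\m^k\to\OO_{S_{\e'}}/\m^k$, which is surjective for the same reason. Comparing dimensions, we see that $j^*$ is bijective modulo every $\m^k$. So $j$ is an isomorphism.

Every deformation is induced from some $\Lt_{\e'}$, and hence from $\Lt_\e$. This proves Theorem \ref{T:main}.

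\section{The Fredholm theorem}\label{S:Fredholm}
We now prove Theorem \ref{T:Fredholm}. By $(*)$, there are $g_1,g_2\in\OO$ vanishing on $Y$ such that multiplication by $g_1$ is injective on $\OO_L$ and multiplication by $g_2$ is injective on $\OO_L/g_1\OO_L$. If $Y$ is empty we take $g_1=g_2=1$. Powers of $g_1,g_2$ have the same properties.

\subsection{Non-characteristic polydiscs}\label{SS:nonchar}
For $f\in I$, let $\sigma(f)=\langle\xi,X_f\rangle\in\OO[\xi_1,\dots,\xi_N]$ be the symbol of $X_f$. Let $\mathcal J\subset\OO[\xi]$ be the ideal generated by all $f$ and $\sigma(f)$ with $f\in I$; it suffices to let $f$ run through generators of $I$. The zero set of $\mathcal J$ is conic in $\xi$. Let $\Lambda$ be the union of those of its irreducible components which do not lie over $Y$.

The ideal of $\Lambda$ at $(0,0)$ is generated by finitely many $\ell_j\in\OO[\xi]$, homogeneous in $\xi$. The products $g_1\ell_j$ and $g_2\ell_j$ vanish on the zero set of $\mathcal J$. By the analytic Nullstellensatz and homogeneity, some power of each lies in $\mathcal J$. Replacing $g_1$, $g_2$ and the $\ell_j$ by powers, we may assume
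\begin{equation}\label{E:null}
g_1\ell_j,\ g_2\ell_j\in\mathcal J\qquad\text{for all } j.
\end{equation}
We now fix the weights $w$ by applying Theorem \ref{T:division} to the ideals $I$, $I+(g_1)$ and $I+(g_1,g_2)$. We take $\e$ so small that the finitely many functions which occur, including the coefficients expressing \eqref{E:null}, are holomorphic near $K_\e$.

Let $\mathcal N_\e$ be the set of $(a,\xi)\in K_\e\times(\C^N\setminus0)$ such that, for each $i$,
$$\xi_i=0\qquad\text{or}\qquad |a_i|=\e^{w_i}\ \text{ and }\ a_i\xi_i>0.$$

\begin{proposition}\label{P:nonchar}
For all small $\e$, the sets $\Lambda$ and $\mathcal N_\e$ are disjoint.
\end{proposition}
\begin{proof}
This is the argument of the microlocal Bertini--Sard theorem (\cite{KS}, Chapter VIII). A dense open part of each component of $\Lambda$ lies over one of the manifolds $L_k\setminus Y$, and hence in its conormal bundle. So the form $\sum\xi_i\,dx_i$ vanishes on the regular part of $\Lambda$. It then vanishes along every real analytic arc in $\Lambda$ (loc.\ cit.).

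Suppose the proposition false. The curve selection lemma gives a real analytic arc $(\e(t),a(t),\xi(t))$ with $|\xi|=1$ and $\e(0)=0$, such that $\e>0$ and $(a,\xi)\in\Lambda\cap\mathcal N_\e$ for $t>0$. For each $i$, either $\xi_i\equiv0$ or $|a_i|\equiv\e^{w_i}$. Therefore
$$0=\operatorname{Re}\sum_i\xi_i\dot a_i=\frac{\dot\e}{\e}\sum_iw_i\,a_i\xi_i.$$
The last sum is positive, so $\e(t)$ is constant, which is absurd.
\end{proof}

\subsection{The algebra of symbols}
Fix a small $\e$, omit it from the notation, and put $\rho_i=\e^{w_i}$. The operator $B=1+\sum x_i\partial_i$ is an isometry of $H^{r+1}$ onto $H^r$. On $H^s$ consider the multiplications by the $x_i$ and the operators $\Xi_i=\partial_iB^{-1}$. We have
$$[B,g]=\sum_ix_i\frac{\partial g}{\partial x_i},\qquad[B,\partial_i]=-\partial_i,\qquad[B^{-1},\,\cdot\,]=-B^{-1}[B,\,\cdot\,]B^{-1}.$$
So the commutators of the $x_i$ and $\Xi_j$ with one another map $H^s$ boundedly to $H^{s+1}$, and they are compact on $H^s$.

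These operators therefore generate a closed commutative unital subalgebra $\At$ of the Calkin algebra of $H^s$, the algebra of bounded operators modulo compact ones. It contains every function holomorphic near $K_\e$, as the sum of its Taylor series. We map polynomials in $\xi$ with such coefficients to $\At$ by $\xi_i\mapsto\Xi_i$, and we denote the image of $\sigma(f_i)$ by $\sigma_i$.

\begin{proposition}\label{P:ideal}
The elements $g_1,g_2$ lie in the ideal of $\At$ generated by the $f_i$ and the $\sigma_i$.
\end{proposition}
\begin{proof}
Let $\chi$ be a character of $\At$, and put $a_i=\chi(x_i)$, $\xi_i=\chi(\Xi_i)$. We claim that $(a,\xi)\in\mathcal N_\e$.

In the orthonormal basis of normalised monomials, let $Z_i$ be the isometry which raises the $i$-th exponent by one. Modulo compact operators we have $x_i=\rho_iZ_i$, whence $|a_i|\le\rho_i$.

The operator $\Theta_i=x_i\Xi_i$ is diagonal, with eigenvalues $\alpha_i/(1+|\alpha|)\in[0,1]$. Thus $\At$ contains the continuous functions of $\Theta_i$, and $a_i\xi_i=\chi(\Theta_i)\ge0$. Moreover $\sum\Theta_i=1-B^{-1}$, so $\sum a_i\xi_i=1$ and $\xi\ne0$.

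Finally, $\rho_i\Xi_i=Z_i^*\Theta_i$ modulo compact operators. For $c>0$, the element $\rho_i\Xi_i(\Theta_i+c)^{-1}$ of $\At$ thus has norm at most $1$. Applying $\chi$ and letting $c\to0$, we get $\rho_i|\xi_i|\le a_i\xi_i$. This proves the claim.

By Proposition \ref{P:nonchar}, no character vanishes on all the $\ell_j$. By Gelfand's theorem they generate the unit ideal of $\At$, and \eqref{E:null} gives the result.
\end{proof}

\subsection{The closed range property}
For a Hilbert space $X$, let $\widetilde X$ be the space of bounded sequences in $X$ modulo relatively compact ones (\cite{BHW}). Bounded operators act on these spaces, and compact operators act by zero. Exact sequences of Hilbert spaces split, so they remain exact. If the map induced by an operator is injective, then that operator has finite dimensional kernel and closed range.

We identify $\widetilde H^{s+1}$, $\widetilde H^s$ and $\widetilde H^{s-1}$ by means of $B$. By the commutation relations above, this respects multiplication by functions and turns each $\partial_i$ into $\Xi_i$. By Theorem \ref{T:division}, $\Delta^r\cong H^r/\sum f_iH^r$, and the subspace $\sum f_iH^r$ is closed. Hence each $\widetilde\Delta^r$ is identified with the $\At$-module
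$$M=\widetilde H^s\Big/\sum_if_i\widetilde H^s.$$
The terms $c^k_{ij}\phi_k$ of $D''$ are compact from $H^s$ to $H^{s-1}$. So $\delta$ and $D''$ induce the beginning of a Koszul complex,
\begin{equation}\label{E:Koszul}
0\to M\to M^m\to M^{m^2},\qquad h\mapsto(\sigma_ih),\quad\phi\mapsto(\sigma_i\phi_j-\sigma_j\phi_i).
\end{equation}

\smallskip
Assertion. \emph{The sequence \eqref{E:Koszul} is exact.}
\smallskip

Multiplication by $g_1$ is injective on $H^s/(I\cap H^s)\subset\OO_L$. By Theorem \ref{T:division}, it has closed range and its cokernel is $H^s/((I+(g_1))\cap H^s)$. On this cokernel, $g_2$ is injective with closed range for the same reasons. Consequently $g_1$ is injective on $M$ and $g_2$ is injective on $M/g_1M$.

By Proposition \ref{P:ideal}, there are $b_{ki}\in\At$ such that $g_k=\sum_ib_{ki}\sigma_i$ on $M$, for $k=1,2$. If all $\sigma_ih$ vanish, then $g_1h=0$, and so $h=0$.

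Suppose next that $\sigma_i\phi_j=\sigma_j\phi_i$ for all $i,j$. Put $h_k=\sum_ib_{ki}\phi_i$. Then $\sigma_jh_k=g_k\phi_j$, and therefore
$$g_1h_2=\sum_jb_{1j}\sigma_jh_2=g_2h_1.$$
It follows that $h_1=g_1h$ for some $h\in M$. Now $g_1(\sigma_jh-\phi_j)=0$, whence $\phi_j=\sigma_jh$. The assertion is proved.

Exactness at $M$ shows that $\delta E^0$ is closed. The map $\delta$ is injective on $E^0$, since its kernel on $\OO_L$ is $\C$. Write $E^1=\delta E^0\oplus W$. Exactness at $M^m$ shows that $D''$, and a fortiori $D$, induces an injective map on $\widetilde W$. So $D|_W$ has finite dimensional kernel and closed range. This proves (1) for all $\e$ in some interval $(0,\e_0)$.

\subsection{Continuation in the radius}
The substitution $x_i\mapsto\e^{w_i}x_i$ identifies $E^k_\e$ isometrically with a Hilbert space independent of $\e$. By Theorem \ref{T:division}(3), $\delta$ and $D$ become real analytic families $\delta_\e$, $D_\e$ of bounded operators. An element $\beta\in E^k_{\e_1}$ becomes a family $\beta_\e$ which is a power series in $\e$. This family is analytic on $(0,\e_1)$ and continuous on $(0,\e_1]$.

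Let $\e_1<\e_0$ and $\beta\in E^1_{\e_1}\cap\delta\OO_L$. The orthogonal projection onto $\im\delta_\e$ is $p_\e=\delta_\e(\delta_\e^*\delta_\e)^{-1}\delta_\e^*$, which is analytic in $\e$. The vector $(1-p_\e)\beta_\e$ vanishes for small $\e$, because a given germ belongs to $H^{s+1}_\e$ for small $\e$. It therefore vanishes on all of $(0,\e_1]$. This proves (2).

By (2), the restriction maps $H^1(E^\cdot_\e)\to H^1(E^\cdot_{\e'})$ are injective for $\e'<\e$. So $\dim H^1(E^\cdot_\e)$ is a monotone function of $\e$. It is also the dimension of the kernel of
$$\Box_\e=\delta_\e\delta_\e^*+D_\e^*D_\e.$$
This is an analytic family of self-adjoint Fredholm operators, so the dimension of its kernel is constant outside a discrete subset of $(0,\e_0)$. Being monotone, it is constant. Thus the restriction maps are isomorphisms, and the orthogonal projection $k_\e$ onto $\ker\Box_\e$ is analytic. So is the orthogonal projection $D_\e(\Box_\e+k_\e)^{-1}D_\e^*$ onto $\im D_\e$.

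Now let $\psi\in\OO_L^m$ with $D\psi\in E^2_{\e_1}$. The continuation argument used for (2) gives $D\psi=D\psi_1$ for some $\psi_1\in E^1_{\e_1}$. The cocycle $\psi-\psi_1$ lies in $E^1_\e$ for small $\e$, and its class comes from $H^1(E^\cdot_{\e_1})$. This proves (3) and completes the proof of Theorem \ref{T:Fredholm}.

\section{Proof of the finiteness criterion}\label{S:criterion}

\subsection{Divisors on which the Hamiltonian fields vanish}

\begin{proposition}\label{P:infinite}
Let $(L,0)$ be a Lagrangian germ of dimension $n\ge2$. If $L_0$ contains an irreducible germ $(\Sigma,0)$ of dimension $n-1$, then $H^1_L$ is infinite dimensional.
\end{proposition}
\begin{proof}
Let $\pi:\bar L\to L$ be the normalisation, and let $\Gamma$ be the union of the components of $\pi^{-1}(\Sigma)$ of dimension $n-1$. Let $\Rt^k$ be the finite $\OO_L$-module of germs of functions on $\bar L$, along $\pi^{-1}(0)$, which vanish to order at least $k$ on $\Gamma$. For $f\in I$, the field $X_f$ lifts to $\bar L$ (\cite{Seidenberg}). Its flow fixes the points of $\Sigma$ and $\pi$ is finite, so the lift vanishes on $\Gamma$.

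\smallskip
Assertion. \emph{For $f\in I$ and $k\ge0$, we have $X_f\Rt^k\subset\Rt^{k+1}$.}
\smallskip

Let $y$ be a general point of $\Sigma$. At each $b\in\pi^{-1}(y)$, both $\bar L$ and $\Gamma$ are smooth and $\Gamma\to\Sigma$ is a local isomorphism. Since $\pi^*\omega=0$, the space $T_y\Sigma$ is isotropic. Let $z$ be an equation of $\Gamma$ at $b$, and write $X_fz=az$. Then $X_f$ acts on $(z^k)/(z^{k+1})$ as multiplication by $ka$. We must therefore show that $a(b)=0$ for every $b$.

The derivation $X_f$ acts on the jet spaces at $y\in\C^N$ and at each $b$. We decompose the completed local rings into generalised eigenspaces and call the eigenvalues \emph{weights}. The map $\pi^*$ and all $X_f$-invariant ideals respect this decomposition. By the preceding description, if $a(b)=0$, only the weight $0$ occurs at $b$. If $a(b)\neq0$, the weight $0$ does not occur in the ideal $(z)$.

Suppose that $a(b)\ne0$ for one $b$. The ideal of $\Sigma$ has non-zero image in $(z)$. So a non-zero weight occurs at $y$, and hence some weight $\lambda\neq0$ occurs in $\m_y/\m_y^2$. The linear part of $X_f$ is Hamiltonian, so there are series $u_+,u_-$ of weights $\lambda,-\lambda$ with $\{u_+,u_-\}(y)\ne0$. The completed ideal of a branch of $(L,y)$ is closed under the bracket, so it cannot contain both of them. Hence $a(b)\ne0$ for \emph{every} $b\in\pi^{-1}(y)$.

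The weight zero part of $T_y\C^N$ is symplectic and contains the non-zero isotropic space $T_y\Sigma$. It is therefore strictly larger than $T_y\Sigma$. So the completed ideal of $\Sigma$ contains a series $g$ of weight $0$ with $dg(y)\neq0$. At every $b$, the series $\pi^*g$ has weight $0$ and lies in $(z)$, so it vanishes. Thus $g$ lies in the completed ideal of $L$. This contradicts $y\in L_0$ and proves the assertion.

Let $\mathfrak p\subset\OO_L$ be the ideal of $\Sigma$. The one-dimensional ring $(\OO_L)_{\mathfrak p}$ is singular, so it does not contain its normalisation $\Rt^0_{\mathfrak p}$. It does contain $\Rt^k_{\mathfrak p}$ for large $k$. Let $k$ be the largest integer for which it does not, and choose $c\in\OO_L\setminus\mathfrak p$ with $c\,\Rt^{k+1}\subset\OO_L$. For $r\in\Rt^k$ and $f\in I$, the assertion gives
$$X_f(c^2r)=c\,(2r\,X_fc+c\,X_fr)\in c\,\Rt^{k+1}\subset\OO_L.$$
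Hence $h\mapsto(\{f_i,h\})_i$ defines a linear map
$$(c^2\Rt^k+\OO_L)/\OO_L\to H^1_L;$$
the cocycle conditions hold because they hold on the smooth part of $L$.

An element of the kernel is represented by a locally constant function on $\bar L$, so the kernel is finite dimensional. The source is an $\OO_L$-module which is non-zero at the non-maximal prime $\mathfrak p$, so it is infinite dimensional.
\end{proof}

\subsection{End of the proof}
In Theorem \ref{T:criterion}, (1) implies (2) because the Kodaira--Spencer map of a versal deformation is surjective. Under condition $S_2$, (3) implies $(*)$ at every point, and so it implies (1) by Theorem \ref{T:main}.

Suppose that (3) fails. Then for some $k\le n-2$, the set $L_k$ has dimension $n-1$ at one of its points $x$. In the decomposition of Proposition \ref{P:product}, we have $\dim L'_0=\dim L'-1\ge1$. By Proposition \ref{P:infinite}, $\Ht^1(\Ct_L^\cdot)_x\cong H^1_{L'}$ is infinite dimensional, and (2) fails.

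Finally, let $n\le2$. A pyramidal germ has a versal deformation by Theorem \ref{T:main}, and a germ with a versal deformation has $\dim H^1_L<\infty$. If $(L,0)$ is not pyramidal, then $n=2$ and $L_0$ contains a curve through the origin, so $H^1_L$ is infinite dimensional by Proposition \ref{P:infinite}. This proves Theorem \ref{T:criterion}.

\section{Appendix: The division theorem}
For $r>N/2$, the space $H^r_\e$ is a Banach algebra, up to a constant factor in the norm. Indeed, $\sum|g_\alpha|\e^{w\cdot\alpha}\le C\|g\|$ by the Cauchy--Schwarz inequality. One concludes with Young's inequality and the bound
$$(1+|\alpha+\beta|)^r\le2^r\big((1+|\alpha|)^r+(1+|\beta|)^r\big).$$
Note also that multiplication by $x^\beta$ on $H^r_\e$ has norm at most $\e^{w\cdot\beta}(1+|\beta|)^r$.

The next statement is the division theorem of Grauert and Hironaka (\cite{Grauert}, \cite{Galligo}). We repeat the usual proof with these norms.

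\begin{theorem}\label{T:division}
Given finitely many ideals of $\OO$, there are positive integers $w_1,\dots,w_N$ with the following property. For each of the ideals $J$, there are generators $u_1,\dots,u_m$ of $J$, a subspace $\Delta\subset\OO$ consisting of the series supported on a fixed set of exponents, and linear operators $\gamma_0,\dots,\gamma_m$ on $\OO$, such that for small $\e$ and $r\in\{s-1,s,s+1\}$:
\begin{enumerate}
\item $\gamma_0$ is a projection onto $\Delta$, and $\gamma_i\Delta=0$ for $i\ge1$. The $\gamma_i$ are bounded on $H^r_\e$, and $U=\gamma_0+\sum u_i\gamma_i$ is invertible there.
\item $\OO=J\oplus\Delta$, and the projection onto $\Delta$ along $J$ is $\Pi=\gamma_0U^{-1}$. The subspace $J\cap H^r_\e$ is closed. For any fixed finite set of generators $a_j$ of $J$, it equals $\sum a_jH^r_\e$ when $\e$ is small.
\item After the identification $H^r_\e\cong H^r_1$ given by $x_i\mapsto\e^{w_i}x_i$, the operator $\Pi$, the derivatives and the multiplication by a fixed germ depend analytically on $\e$ in operator norm.
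\end{enumerate}
\end{theorem}
\begin{proof}
Start with positive real weights $w$ which are linearly independent over $\mathbb Q$. The initial exponent of a non-zero series is its exponent of least weight. By Dickson's lemma, there are $u_i=x^{\alpha_i}+(\text{terms of higher weight})$ in $J$ such that the initial exponents of $J$ form the set $\bigcup_i(\alpha_i+\mathbb N^N)$. Let $\Delta$ consist of the series supported outside this set. Then $J\cap\Delta=0$.

The condition that $u_i-x^{\alpha_i}$ have only terms of weight greater than $w\cdot\alpha_i$ is open in $w$, again by Dickson's lemma. We may thus replace $w$ by rational weights, and then by integers, while keeping this condition for all the ideals.

Assign each exponent in $\bigcup_i(\alpha_i+\mathbb N^N)$ to the first $i$ for which it lies in $\alpha_i+\mathbb N^N$. Sorting the terms of a series accordingly gives
$$g=\gamma_0g+\sum_ix^{\alpha_i}\gamma_ig.$$
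On $H^r_\e$ we have $\|\gamma_0\|\le1$ and $\|\gamma_i\|\le\e^{-w\cdot\alpha_i}$. Hence $U-1=\sum(u_i-x^{\alpha_i})\gamma_i$ has norm $O(\e)$, which proves (1).

The identity $g=\Pi g+\sum u_i\gamma_iU^{-1}g$, together with $J\cap\Delta=0$, shows that
$$J\cap H^r_\e=\ker\Pi|_{H^r_\e}=\sum_iu_iH^r_\e.$$
Since $\OO$ is the union of the $H^r_\e$, the $u_i$ generate $J$ and $\OO=J\oplus\Delta$. The $u_i$ are combinations of the $a_j$ with coefficients holomorphic near $K_\e$ for small $\e$. This gives (2).

Under the substitution, $\gamma_0$ is unchanged, while $\gamma_i$ and $\partial_i$ become $\e^{-w\cdot\alpha_i}\gamma_i$ and $\e^{-w_i}\partial_i$. Multiplication by a germ becomes a norm convergent power series in $\e$. So $U$ and $U^{-1}$ are analytic in $\e$, and (3) follows.
\end{proof}

\end{document}
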